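\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title[Mean-field and classical limit]{The joint mean-field and classical limit:\\ a short proof, with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Graffi--Martinez--Pulvirenti theorem: mean-field quantum dynamics with WKB data converges to the Vlasov dynamics as $N\to\infty$ and $h\to0$. Convergence holds for $C^2$ potentials and for all times. The error is $O(h+N^{-1})$ if the Hessian of the potential is Lipschitz. An example shows that this rate, originally stated for all $C^2$ potentials, is false in that generality. We determine the correct exponent.
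\end{abstract}

\maketitle

\section*{Introduction}

Let $N$ classical particles of unit mass have potential energy $N^{-1}\sum_{k<l}\varphi(x_k-x_l)$ and independent initial data with a common law. As $N\to\infty$, the law of each particle approaches the solution of the Vlasov equation
\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)f=0,\qquad E=-\nabla\varphi*\rho,\qquad \rho=\int f\,dv
\tag{1}
\]
(see \cite{BH,Do}). For bosons the corresponding limit is the Hartree equation \cite{Sp1}, but the usual estimates deteriorate when the Planck constant $h$ is small.

The joint limit $N\to\infty$, $h\to0$ was first studied by compactness \cite{NS,Sp2}. Graffi, Martinez and Pulvirenti \cite{GMP} treated products of WKB states with no relation imposed between $h$ and $N$. For a potential and a phase of class $C^2$, their main theorem asserts convergence to (1) for short times, with error $O(h+N^{-1})$. They solve the $N$-body Hamilton--Jacobi equation and prove energy estimates for the $N$-body amplitude.

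We prove the convergence under the same hypotheses, for all times. The rate requires a correction: \emph{for general $C^2$ data it is false}. We show that the error is $O((h+N^{-1})^{(1+\alpha)/2})$ when $\nabla^2\varphi$ is H\"older continuous of order $\alpha\in[0,1]$, and that for $\alpha<1$ this exponent cannot be raised. The rate $h+N^{-1}$ is thus obtained for Lipschitz $\nabla^2\varphi$. This is less than the proof in \cite{GMP} uses, since its equation (4.14) involves third derivatives of both the potential and the phase.

Among later methods, the optimal transport argument of Golse, Mouhot and Paul \cite{GMoP,GP1} is short and needs only a Lipschitz force. It gives the rate $h^{1/2}+N^{-1/2}$ for mixtures of coherent states. It does not apply directly to WKB states: a pure state admits only the product coupling, so the initial distance is not small. Modulated energy handles monokinetic data, even with Coulomb forces \cite{GP2}. The distance to the Hartree dynamics is $O(N^{-1/2})$ uniformly in $h$ for very regular potentials \cite{GP3}, and $O(N^{-1})$ for analytic potentials and data \cite{GPP}.

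Like \cite{GMP}, we pass through the classical $N$-body system. However, we propagate the observable rather than the wave function. A classical mean-field observable has first and second derivatives of order $1/N$ in each particle. In anti-Wick quantization, its commutator with one term of the Hamiltonian involves only one or two particles, and is controlled by these derivatives. Summing over the terms gives an Egorov theorem uniform in $N$. There is no Hamilton--Jacobi equation, amplitude equation or hierarchy, and caustics play no role. The WKB form enters only in a one-particle computation at time zero, so pure and mixed data are treated together.

The ingredients have precedents. Husimi functions were used for the classical limit in \cite{LP}, and smooth anti-Wick commutator expansions appear in \cite{KL}. The closest Egorov theorem is that of Cotler and Hern\'andez \cite{CH}, which for arbitrary states has error $h^{1/2}$ and dimension-dependent constants. Derivative bounds on the mean-field flow go back to \cite{BH} and are central in \cite{GMP}. Obtaining a bias $1/N$ by differentiating in the measure is the method of \cite{MMW,CST}; we combine it with Lindeberg's replacement argument. Lemma \ref{lem} uses the Bernstein inequality and dyadic decomposition familiar from the theory of operator Lipschitz functions \cite{AP}.

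Sections 2--4 contain the proof. Section 5 contains the counterexample and is not needed for the proof.

\section{Setting and results}

We write $C^k_b$ for the $C^k$ functions that are bounded together with their derivatives up to order $k$. The symbol $\|\cdot\|$ denotes the supremum norm of a function, the norm of an operator, or the total variation of a measure. The Hamiltonian is
\[
H_N=-\frac{h^2}2\sum_{k=1}^N\Delta_k+\frac1N\sum_{k<l}\varphi(x_k-x_l),\qquad x_k\in\R^3,\quad 0<h\le1.
\]
The potential is real and, the particles being identical, even. We assume that for some $\alpha\in[0,1]$
\[
\varphi\in C^2_b(\R^3),\qquad |\nabla^2\varphi(x)-\nabla^2\varphi(y)|\le L|x-y|^\alpha .
\tag{1.1}
\]
For $\alpha=0$ this says only that $\varphi\in C^2_b$, which is the hypothesis of \cite{GMP}.

Given a one-particle density matrix $D$, let $D_N(t)=e^{-itH_N/h}D^{\otimes N}e^{itH_N/h}$. The Wigner function of a density matrix $\Gamma$ on $L^2(\R^d)$ is
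\[
(2\pi)^{-d}\int e^{-iy\cdot v}\,\Gamma\big(x+\tfrac h2y,\,x-\tfrac h2y\big)\,dy .
\]
We denote by $f^N_j(t)$ the Wigner function of the $j$-particle reduced density matrix of $D_N(t)$.

\begin{theorem}\label{main}
Assume \textup{(1.1)}. Let $D$ be the projection on $\psi=ae^{i\sigma/h}$, where $\sigma\in C^2_b(\R^3)$ is real, $a\in H^1(\R^3)$ and $\|a\|_{L^2}=1$. Let $f(t)$ be the weak solution of \textup{(1)} with datum $f_0=|a(x)|^2\delta(v-\nabla\sigma(x))$. For every $T>0$, $j\ge1$ and $F\in\mathcal D(\R^{6j})$ there is a constant $C$ such that
\[
\big|\langle f^N_j(t)-f(t)^{\otimes j},F\rangle\big|\le C\,(h+N^{-1})^{(1+\alpha)/2}
\tag{1.2}
\]
for all $t\in[0,T]$, $N\ge j$ and $h\in(0,1]$. In particular $f^N_j(t)\to f(t)^{\otimes j}$ in $\mathcal D'$ whenever $h(N)\to0$, and the error is $O(h+N^{-1})$ if $\alpha=1$.

For small $t$ one has $f(t)=\rho(x,t)\,\delta(v-u(x,t))$, with
\[
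\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=-\nabla\varphi*\rho .
\tag{1.3}
\]
\end{theorem}

The same proof covers the second theorem of \cite{GMP}, which concerns mixtures of WKB states.

\begin{theorem}\label{mixed}
Assume \textup{(1.1)}. Let $\|a\|_{L^2(\R^6)}=1$, with $a(\cdot,w)\in H^1(\R^3)$ for almost every $w$, and let
\[
D(x,y)=\int e^{iw\cdot(x-y)/h}\,a(x,w)\,\overline{a(y,w)}\,dw .
\]
Let $f(t)$ solve \textup{(1)} with datum $f_0=|a(x,v)|^2$. If $h(N)\to0$, then $f^N_j(t)\to f(t)^{\otimes j}$ in $\mathcal D'$ for all $j$ and all $t\ge0$. If $\nabla_xa\in L^2(\R^6)$, then \textup{(1.2)} holds.
\end{theorem}

The exponent in (1.2) is optimal for $\alpha<1$.

\begin{theorem}\label{sharp}
Let $0\le\alpha<1$ and $h=N^{-2}$. There are $\varphi,\sigma,a$ as in Theorem \ref{main}, with $a\in C_c^\infty$, such that for each $t\in(0,1]$ some $F\in\mathcal D(\R^6)$ satisfies
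\[
\limsup_{N\to\infty}\,N^{(1+\alpha)/2}(\log N)^3\,\big|\langle f^N_1(t)-f(t),F\rangle\big|=\infty .
\]
\end{theorem}

These data satisfy all the hypotheses of \cite[Theorem 1.1]{GMP}, and they violate its estimate (1.15b).

\section{The classical dynamics and its mean-field properties}

Fix $T$, $j$ and a real $F\in\mathcal D(\R^{6j})$. Constants $C$ never depend on $N$, $h$ or $t\in[0,T]$. Let $V\in C^2_b(\R^3)$ be an even potential. We recall three elementary facts \cite{BH,Do}.

\smallskip
1) For a probability measure $\mu$ on $\R^6$, the characteristic equation
\[
\ddot X_t(z)=-\int\nabla V\big(X_t(z)-X_t(z')\big)\,\mu(dz'),\qquad (X_0,\dot X_0)(z)=z=(x,v),
\tag{2.1}
\]
has a unique solution. Indeed, Picard iteration for the bounded continuous function $X_t(z)-x-tv$ is a contraction in the norm $\sup_{t,z}e^{-Kt}|\cdot|$ for large $K$. The image of $\mu$ under $Y_t=(X_t,\dot X_t)$ is the unique weak solution of the Vlasov equation with potential $V$ and datum $\mu$. Put
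\[
U^V_t(\mu)=\int F\big(Y_t(z_1),\dots,Y_t(z_j)\big)\,d\mu^{\otimes j}.
\]
Thus $U^\varphi_t(f_0)=\langle f(t)^{\otimes j},F\rangle$.

\smallskip
2) Let $Z=(z_1,\dots,z_N)$ and $\mu_Z=N^{-1}\sum_k\delta_{z_k}$. Since $\nabla V(0)=0$, equation (2.1) for $\mu_Z$ is Newton's system for $N$ particles. Denoting its flow by $\Phi_t$, we have
\[
G_t(Z):=U^V_t(\mu_Z)=G_0(\Phi_tZ),\qquad G_0(Z)=N^{-j}\sum_{k_1,\dots,k_j}F(z_{k_1},\dots,z_{k_j}).
\]

3) Subtracting the equations (2.1) for $V$ and for $\varphi$, and applying Gronwall's lemma in the supremum norm, gives
\[
|U^V_t(\mu)-U^\varphi_t(\mu)|\le C\,\|\nabla V-\nabla\varphi\|\qquad\text{for every }\mu.
\tag{2.2}
\]

The last assertion of Theorem \ref{main} follows from 1). Take $V=\varphi$, $\mu=f_0$ and $\chi_t(x)=X_t(x,\nabla\sigma(x))$. Then $\ddot\chi_t=E(\chi_t,t)$, where $E$ is $C^1$ in $x$ and $\|\nabla E\|\le\|\nabla^2\varphi\|$. Hence $\|\nabla\chi_t-I\|\le Ct$, and $\chi_t$ is a $C^1$ diffeomorphism for small $t$. Let $\rho$ be the image of $|a|^2$ under $\chi_t$, and let $u=\dot\chi_t\circ\chi_t^{-1}$. Then $f(t)=\rho\,\delta(v-u)$. The first equation of (1.3) holds weakly because $\chi_t$ is the flow of $u$, and the second is $\ddot\chi_t=E(\chi_t,t)$.

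The other classical estimates that we need are collected below and proved in Section 4.

\begin{proposition}\label{cl}
Let $V$ be even and smooth, with bounded derivatives of all orders, and let $M=1+\|\nabla^3V\|$. The oscillation of $G_t$ in any one variable $z_k$ is at most $C/N$, and
\[
\|\nabla_{z_k}G_t\|\le\frac CN,\qquad \|\nabla_{z_k}\nabla_{z_l}G_t\|\le\frac{CM}N\qquad(1\le k,l\le N).
\tag{2.3}
\]
Moreover, for every probability measure $\mu$,
\[
\Big|\int G_t\,d\mu^{\otimes N}-U^V_t(\mu)\Big|\le\frac{CM}N .
\tag{2.4}
\]
Here $C$ depends on $V$ only through bounds on $\|\nabla V\|$ and $\|\nabla^2V\|$.
\end{proposition}

\section{Convergence}

For $z=(q,p)\in\R^{2d}$ let $g_q(x)=(\pi h)^{-d/4}e^{-|x-q|^2/2h}$, and let $\Pi_z$ be the projection on $g_q(x)e^{ip\cdot x/h}$. The anti-Wick quantization of a function $G$ is
\[
\Op G=(2\pi h)^{-d}\int G(z)\,\Pi_z\,dz=\int g_q\,G(q,-ih\nabla)\,g_q\,dq .
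\]
In the last integral $g_q$ acts by multiplication. We have $\Op1=I$. Hence, by the Cauchy--Schwarz inequality,
\[
\Big\|(2\pi h)^{-d}\int A_z\otimes\Pi_z\,dz\Big\|\le\sup_z\|A_z\|
\tag{3.1}
\]
for operators $A_z$ on any auxiliary Hilbert space. In particular $\|\Op G\|\le\|G\|$.

The Husimi function $\widetilde\Gamma(z)=(2\pi h)^{-d}\Tr(\Gamma\Pi_z)$ of a density matrix $\Gamma$ is a probability density, and $\Tr(\Gamma\Op G)=\int G\,\widetilde\Gamma$. It is obtained by applying $e^{h\Delta/4}$ to the Wigner function \cite{LP}. Its marginals are the Husimi functions of the reduced density matrices.

The next proposition is also proved in Section 4. Its constants depend only on $d$, and commutators are understood as quadratic forms on the Schwartz space.

\begin{proposition}\label{qu}
Let $G\in C^2_b(\R^{2d})$ be real, $V\in C^3_b(\R^d)$, $R\in C^2_b(\R^d)$ and $\eps>0$. Then
\begin{align*}
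\big\|\tfrac ih[-\tfrac{h^2}2\Delta,\Op G]-\Op(p\cdot\nabla_qG)\big\|&\le Ch\,\|\nabla^2G\|,\tag{3.2}\\
\big\|\tfrac ih[V,\Op G]+\Op(\nabla V\cdot\nabla_pG)\big\|&\le Ch\,\big(\|\nabla^2V\|\|\nabla^2G\|+\|\nabla^3V\|\|\nabla G\|\big),\tag{3.3}\\
\big\|\tfrac ih[R,\Op G]\big\|&\le C\big(\eps^{-1}\|R\|+\eps\|\nabla^2R\|\big)\|\nabla G\|.\tag{3.4}
\end{align*}
\end{proposition}

We now prove Theorems \ref{main} and \ref{mixed}. Fix a real even Schwartz function $\eta$ whose Fourier transform is supported in the unit ball and equals $1$ near the origin. Write $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. For $0<\eps\le2$ split the potential as
\[
\varphi=V+R,\qquad V=\varphi*\eta_\eps .
\]
The first and second moments of $\eta$ vanish, so (1.1) and Taylor's formula give
\[
\|\nabla^iR\|\le C\eps^{2+\alpha-i}\quad(i=0,1,2),\qquad M=1+\|\nabla^3V\|\le C\eps^{\alpha-1}.
\tag{3.5}
\]
Let $G_t$ be the observable of Section 2 for this $V$. Constants below do not depend on $\eps$.

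\medskip
\noindent\emph{Step 1: propagation of the observable.}
We have $\partial_tG_t=\mathcal LG_t$, where
\[
\mathcal L=\sum_kp_k\cdot\nabla_{q_k}-\frac1N\sum_{k<l}\nabla V(q_k-q_l)\cdot(\nabla_{p_k}-\nabla_{p_l}).
\]
The function $\mathcal LG_t=(\mathcal LG_0)\circ\Phi_t$ is bounded, since $F$ has compact support.

Each term of $H_N$ acts on one or two particles. By (3.1) we may freeze the phase space variables of all the others and apply Proposition \ref{qu} with $d=3$ or $d=6$. By (2.3) and (3.5), each of the $N$ kinetic terms produces an error at most $CMh/N$. Each of the fewer than $N^2$ interaction terms produces an error at most $C(Mh+\eps^{1+\alpha})/N^2$. Therefore
\[
\big\|\tfrac ih[H_N,\Op G_t]-\Op(\mathcal LG_t)\big\|\le C(Mh+\eps^{1+\alpha}).
\]
By density this form bound holds on $H^2$, the domain of $H_N$. For $\Psi\in H^2$ and $\Psi_s=e^{-isH_N/h}\Psi$, it bounds the derivative of $s\mapsto\langle\Psi_s,\Op(G_{t-s})\Psi_s\rangle$. Integrating, we obtain
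\[
\big\|e^{itH_N/h}\,\Op(G_0)\,e^{-itH_N/h}-\Op G_t\big\|\le C(Mh+\eps^{1+\alpha}).
\tag{3.6}
\]

\medskip
\noindent\emph{Step 2: expectation values.}
Take the expectation of the operator in (3.6) in the state $D^{\otimes N}$.

The first term gives $\Tr(D_N(t)\Op G_0)$. In the sum defining $G_0$, the proportion of terms with a repeated index is at most $j^2/N$. By symmetry, each of the other terms has expectation $\langle f^N_j(t),e^{h\Delta/4}F\rangle$. The Fourier transform of a Wigner function is the expectation of a unitary operator, so it is bounded by $1$. Replacing $e^{h\Delta/4}F$ by $F$ therefore costs at most $Ch\int|\zeta|^2|\widehat F(\zeta)|\,d\zeta$. Hence
\[
\Tr(D_N(t)\Op G_0)=\langle f^N_j(t),F\rangle+O(h+N^{-1}).
\]

The second term gives $\int G_t\,\widetilde D^{\otimes N}$. Set
\[
\delta=\sup\Big\{\Big|\int\phi\,d(\widetilde D-f_0)\Big|:\ \|\phi\|_{C^2_b}\le1\Big\}\le2 .
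\]
As a function of one variable $z_k$, and up to an additive constant, $G_t$ has $C^2_b$ norm at most $CM/N$. Replacing the $N$ factors $\widetilde D$ by $f_0$ one at a time thus costs at most $CM\delta$. We have shown that
\[
\Big|\langle f^N_j(t),F\rangle-\int G_t\,df_0^{\otimes N}\Big|\le C\big(M(h+\delta)+\eps^{1+\alpha}+N^{-1}\big).
\tag{3.7}
\]
Now apply (2.4) and (2.2), and choose $\eps^2=h+N^{-1}+\delta$. By (3.5),
\[
\big|\langle f^N_j(t)-f(t)^{\otimes j},F\rangle\big|\le C\,(h+N^{-1}+\delta)^{(1+\alpha)/2}.
\tag{3.8}
\]
This holds for every one-particle density matrix $D$ and every probability measure $f_0$.

\medskip
\noindent\emph{Step 3: the initial data.}
Let $D=|\psi\rangle\langle\psi|$ with $\psi=ae^{i\sigma/h}$, not necessarily normalized, and put $u=\nabla\sigma$. For fixed $q$, the function $\widetilde D(q,\cdot)$ is the momentum density of $g_q\psi$, and
\[
(-ih\nabla-u(q))(g_q\psi)=e^{i\sigma/h}g_q\,\big[(u(x)-u(q))\,a+i(x-q)\,a-ih\nabla a\big].
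\]
Since $u$ is Lipschitz, Plancherel's theorem gives
\begin{gather*}
\int\widetilde D\,dp=\int g_q^2|a|^2dx,\qquad
\iint|p-u(q)|^2\,\widetilde D\,dp\,dq\le Ch\|a\|_{H^1}^2,\\
\int(p-u(q))\,\widetilde D\,dp=\int g_q^2\,\big[(u(x)-u(q))|a|^2+h\operatorname{Im}(\bar a\nabla a)\big]\,dx .
\end{gather*}
Let $\|\phi\|_{C^2_b}\le1$. Expanding $\phi$ in $p$ around $u(q)$, we find that, up to $O(h\|a\|^2_{H^1})$,
\[
\int\phi\,\widetilde D=\iint g_q^2|a|^2\,\big[\phi(q,u(q))+\nabla_p\phi(q,u(q))\cdot(u(x)-u(q))\big]\,dx\,dq .
\]
The bracket equals $\phi(q,u(x))+O(|x-q|^2)$. The Gaussian $q\mapsto g_q(x)^2$ has mean $x$ and variance $O(h)$, so
\[
\Big|\int\phi\,\widetilde D-\int\phi(x,u(x))\,|a(x)|^2dx\Big|\le Ch\|a\|_{H^1}^2 .
\tag{3.9}
\]
Here $C$ depends only on $\|\nabla^2\sigma\|$. Thus $\delta\le Ch$ in the situation of Theorem \ref{main}, and (3.8) proves that theorem.

For Theorem \ref{mixed}, apply (3.9) with $\sigma=w\cdot x$ and integrate in $w$:
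\[
\delta\le\int\min\big(2\|a(\cdot,w)\|_{L^2}^2,\ Ch\|a(\cdot,w)\|_{H^1}^2\big)\,dw .
\]
The right side tends to $0$ by dominated convergence, and it is $O(h)$ if $\nabla_xa\in L^2$. Again (3.8) applies. \qed

\section{Regularity and commutator estimates}

\begin{proof}[Proof of Proposition \ref{cl}]
We first vary the initial points. Write Newton's system as $\dot Z=b(Z)$, and let $|\zeta|_r=(\sum_k|\zeta_k|^r)^{1/r}$. The $k$-th component of $db(\zeta)$ is at most $C(|\zeta_k|+N^{-1}\sum_l|\zeta_l|)$, so $|db(\zeta)|_r\le C|\zeta|_r$ for $r=1,2$. Also
\[
|d^2b(\zeta,\zeta')|_1\le\frac{CM}N\sum_{k,l}|\zeta_k-\zeta_l|\,|\zeta'_k-\zeta'_l|\le CM|\zeta|_2|\zeta'|_2 .
\]
By Gronwall's lemma for the first and second variations, $\Phi_t$ satisfies the same bounds as $b$. The formula for $G_0$ gives
\[
|dG_0(\zeta)|\le\frac CN|\zeta|_1,\qquad |d^2G_0(\zeta,\zeta')|\le\frac CN|\zeta|_2|\zeta'|_2 .
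\]
The chain rule now yields (2.3).

Next we vary the measure. Let $\mu_s=\mu+s\nu$, $0\le s\le1$, be a segment of probability measures. The contraction that solves (2.1) is smooth in $s$, hence so is its fixed point. Use primes for $\partial_s$, and write $[X]=X_t(z)-X_t(y)$, where $y$ is the integration variable. Then
\begin{align*}
\ddot X'&=-\int\nabla^2V([X])[X']\,d\mu_s-\int\nabla V([X])\,d\nu,\\
\ddot X''&=-\int\Big(\nabla^2V([X])[X'']+\nabla^3V([X])([X'],[X'])\Big)d\mu_s-2\int\nabla^2V([X])[X']\,d\nu,
\end{align*}
with zero initial data. Gronwall's lemma gives $\|Y_t'\|\le C\|\nu\|$ and $\|Y_t''\|\le CM\|\nu\|^2$. Writing $U=U^V_t$, we deduce
\[
|\partial_sU(\mu_s)|\le C\|\nu\|,\qquad |\partial_s^2U(\mu_s)|\le CM\|\nu\|^2 .
\]
Moving one particle changes $\mu_Z$ by at most $2/N$, so the first inequality gives the oscillation bound.

At $s=0$ the equation for $X'$ is linear, and its source is an integral against $\nu$. By superposition, $\partial_sU(\mu_s)|_{s=0}=\int\ell_\mu\,d\nu$ for a bounded function $\ell_\mu$ that does not depend on $\nu$. Thus
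\[
\Big|U(\mu+\nu)-U(\mu)-\int\ell_\mu\,d\nu\Big|\le CM\|\nu\|^2 .
\tag{4.1}
\]
Finally, let $z_1,\dots,z_N$ be independent with law $\mu$, and put
\[
m_k=\frac1N\sum_{i\le k}\delta_{z_i}+\Big(1-\frac kN\Big)\mu .
\]
Then $m_0=\mu$ and $m_N=\mu_Z$. The increment $m_k-m_{k-1}=(\delta_{z_k}-\mu)/N$ has norm at most $2/N$, and it has mean zero given $z_1,\dots,z_{k-1}$. By (4.1), $|\mathbb E\,U(m_k)-\mathbb E\,U(m_{k-1})|\le CM/N^2$. Summing over $k$ gives (2.4).
\end{proof}

Proposition \ref{qu} rests on the following estimate.

\begin{lemma}\label{lem}
Let $B=b(-ih\nabla)$, with $b$ real, bounded and Lipschitz, and let $R\in C^2_b(\R^d)$. For every $\eps>0$,
\[
\|[R,B]\|\le Ch\,\|\nabla b\|\,\big(\eps^{-1}\|R\|+\eps\|\nabla^2R\|\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $\widehat R$ is supported in $\{|\xi|\le\lambda\}$. Put $\ell=2h\lambda\|\nabla b\|$, which we may assume positive. Let $P_m$ be the spectral projection of $B$ on $[m\ell,(m+1)\ell)$. Multiplication by $R$ shifts frequencies by at most $\lambda$, so $P_mRP_n=0$ for $|m-n|\ge2$. The operator $B'=\ell\sum_mmP_m$ therefore satisfies
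\[
\|B-B'\|\le\ell,\qquad [R,B']=\ell\sum_mP_mRP_{m+1}-\ell\sum_mP_{m+1}RP_m .
\]
Each of the two sums has norm at most $\|R\|$, by orthogonality. Hence
\[
\|[R,B]\|\le4\ell\|R\|=8h\lambda\|\nabla b\|\|R\|.
\]
In general, write
\[
R=R*\eta_\eps+\sum_{n\ge1}R*(\eta_{2^{-n}\eps}-\eta_{2^{1-n}\eps}).
\]
The first term has frequencies at most $1/\eps$ and norm at most $C\|R\|$. The $n$-th term of the series has frequencies at most $2^n/\eps$ and norm at most $C4^{-n}\eps^2\|\nabla^2R\|$. Apply the previous bound to each term and sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qu}]
Let $B_q=G(q,-ih\nabla)$. For multiplication operators $\omega_q$ and bounded operators $A_q$, the Cauchy--Schwarz inequality gives
\[
\Big\|\int\omega_qA_q\omega_q\,dq\Big\|\le\sup_q\|A_q\|\ \sup_x\int|\omega_q(x)|^2dq .
\tag{4.2}
\]
Since $[R,\Op G]=\int g_q[R,B_q]g_q\,dq$, Lemma \ref{lem} and (4.2) prove (3.4).

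The kernel $k=g_q(x)g_q(y)e^{ip\cdot(x-y)/h}$ of $\Pi_z$ satisfies
\[
\tfrac ih(x-y)k=\nabla_pk,\qquad \big(\tfrac{x+y}2-q\big)k=\tfrac h2\nabla_qk,\qquad (\nabla_x+\nabla_y)k=-\nabla_qk .
\]
Also $(\nabla_x-\nabla_y)k=i(\frac2hp+\nabla_p)k$. Hence the kernel of $\frac ih[-\frac{h^2}2\Delta,\Pi_z]$ is
\[
-\tfrac{ih}2(\nabla_x+\nabla_y)\cdot(\nabla_x-\nabla_y)k=-\big(p\cdot\nabla_q+\tfrac h2\nabla_q\cdot\nabla_p\big)k .
\]
Integrating by parts against $G$ gives $\Op(p\cdot\nabla_qG-\frac h2\nabla_q\cdot\nabla_pG)$, and (3.2) follows.

For (3.3), write $V=T_q+R_q$, where $T_q$ is the second-order Taylor polynomial of $V$ at $q$. We have
\[
T_q(x)-T_q(y)=(x-y)\cdot\big(\nabla V(q)+\nabla^2V(q)(\tfrac{x+y}2-q)\big),
\]
so the kernel of $\frac ih[T_q,\Pi_z]$ is $\nabla_p\cdot(\nabla V(q)+\frac h2\nabla^2V(q)\nabla_q)k$. Integrating by parts again,
\[
\tfrac ih[V,\Op G]+\Op(\nabla V\cdot\nabla_pG)=\tfrac h2\Op\big(\nabla_q\cdot(\nabla^2V\,\nabla_pG)\big)+\tfrac ih\int g_q[R_q,B_q]g_q\,dq .
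\]
The first term on the right obeys the bound (3.3). For the second, let $\omega_q=e^{-|x-q|^2/4h}$, so that $g_q=(\pi h)^{-d/4}\omega_q^2$. For $i\le2$,
\[
\|\nabla^i\omega_q\|\le Ch^{-i/2},\qquad \|\nabla^i(\omega_qR_q)\|\le Ch^{(3-i)/2}\|\nabla^3V\| .
\]
By Lemma \ref{lem} with $\eps=\sqrt h$, the operator
\[
\omega_q[R_q,B_q]\omega_q=[\omega_qR_q,B_q]\,\omega_q-[\omega_q,B_q]\,\omega_qR_q
\]
has norm at most $Ch^2\|\nabla^3V\|\|\nabla G\|$. Since $(\pi h)^{-d/2}\int\omega_q^2\,dq=2^{d/2}$, inequality (4.2) completes the proof.
\end{proof}

\section{Sharpness of the rate}

We prove Theorem \ref{sharp}. The obstruction is classical. Two groups of particles carry density ripples of wavelength $\lambda$, and they exchange momentum through a ripple of the potential. In the $N$-body system the groups drift apart by about $N^{-1/2}$, and this destroys the exchange when $\lambda\ll N^{-1/2}$.

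\medskip
\noindent\emph{Reduction to Newton's equations.}
Let
\[
e_N(F)=\int U^\varphi_t(\mu_Z)\,df_0^{\otimes N}-\langle f(t),F\rangle
\]
be the error of the classical system, with $j=1$. Use (3.7) and (2.2) with $\eps=1/N$, $h=N^{-2}$ and $\delta\le Ch$. They give $\langle f^N_1(t)-f(t),F\rangle=e_N(F)+O(N^{-1})$.

Put $\tau_N=N^{-(1+\alpha)/2}(\log N)^{-3}$, so that $N^{-1}=o(\tau_N)$. We shall construct data, integers $N_n$, and test functions $F_n$ supported in a fixed ball, such that
\[
|e_{N_n}(F_n)|\ge n\,\tau_{N_n}\|F_n\|_{C^n_b}\qquad\text{for }1/n\le t\le1 .
\tag{5.1}
\]
This suffices. If for some $t\in(0,1]$ the sequence $e_N(F)/\tau_N$ were bounded for every $F$, the Banach--Steinhaus theorem would give $C$ and $p$ with $|e_N(F)|\le C\tau_N\|F\|_{C^p_b}$ for all $F$ supported in that ball. This contradicts (5.1) for large $n$.

\medskip
\noindent\emph{The data.}
Write $x=(\xi,y,x^3)$. For $n\ge1$ and $i=1,2,3$, let $I^i_n$ be the interval of length $100^{-n}/5$ centered at $2^{i-1}(1+100^{-n})$.

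For $i\ne i'$, the set $I^i_n-I^{i'}_n$ lies at positive distance from the union of all the other differences of two intervals. Indeed, for $i>i'$ the set $I^i_m-I^{i'}_l$ lies near $c=2^{i-1}-2^{i'-1}\in\{1,2,3\}$, and it lies below $c$ if $m>l$. Up to an error $100^{-m}/4$, its offset from $c$ is $c\,100^{-m}$ if $m=l$, and $2^{i-1}100^{-m}$ if $m<l$. Differences with $i=i'$ lie near $0$.

We can therefore choose functions in $C_c^\infty(\R)$ as follows.
\begin{itemize}
\item $\theta_n$ is odd and equals $1$ near $I^1_n-I^2_n$, $I^2_n-I^3_n$ and $I^3_n-I^1_n$, while $\vartheta_n$ is odd and equals $1$ near $I^1_n-I^2_n$. Each vanishes near all differences other than those listed for it and their negatives.
\item $\chi_n$ equals $1$ near $I^1_n\cup I^2_n\cup I^3_n$ and vanishes near the other intervals.
\item $\kappa$ is odd, and $\kappa(\xi)=\xi$ for $|\xi|\le3$.
\end{itemize}
Define
\begin{align*}
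\varphi&=-\sum_n\gamma_n\big(\theta_n(y)\,\kappa(\xi)+\vartheta_n(y)\,\lambda_n^{2+\alpha}\sin(\xi/\lambda_n)\big),\\
\sigma&=-\sum_n\beta_n\,\chi_n(y)\,\lambda_n^2\cos(\xi/\lambda_n),\qquad\qquad a=a_0(\xi)\,a_1(y)\,a_0(x^3).
\end{align*}
Here $a_0\in C_c^\infty(-1,1)$ and $a_1\in C_c^\infty(\R)$ are normalized in $L^2$. The function $a_1$ vanishes outside the intervals, and $|a_1|^2$ gives the same mass $m_n>0$ to $I^1_n$, $I^2_n$ and $I^3_n$. A sum of bumps with rapidly decreasing heights has these properties.

Take $\beta_n,\gamma_n\in(0,\frac1{10})$ so small that, for every choice of $\lambda_n\in(0,1]$, the series for $\sigma$ converges in $C^2_b$ and that for $\varphi$ converges in the norm of (1.1). The potential is even. We will decrease $\gamma_n$ further and then choose $\lambda_n$.

In both Newton's and Vlasov's dynamics, the particles move only in the $\xi$ direction, with $|\xi|\le\frac32$ and $|\dot\xi|\le1$ for $t\le1$. Particles with different $n$ do not interact. Fix $n$, drop it from the notation, and call the particles with $y\in I^i$ species $i$. Their initial velocity is $\beta\lambda\sin(\xi/\lambda)$. Per unit mass, species $2$ exerts on species $1$ the force
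\[
\gamma+\gamma\lambda^{1+\alpha}\cos((\xi-\xi')/\lambda).
\]
Species $3$ exerts the force $\gamma$ on species $2$, and species $1$ exerts the force $\gamma$ on species $3$. The reactions are opposite, and there are no other forces.

Let $F_n$ equal the first component of $v$ on the region accessible to species $1$, and vanish when $y$ is in any other interval. We choose it supported in a fixed ball, independently of $\beta,\gamma,\lambda$. Then $e_N(F_n)$ is the difference between the mean momenta gained by species $1$ in the two dynamics.

\medskip
\noindent\emph{Vlasov's dynamics.}
The three masses are equal, so the constant forces cancel. Hence
\[
\xi(s)/\lambda=\xi(0)/\lambda+\beta s\sin(\xi(0)/\lambda)+O(\gamma).
\]
As $\lambda\to0$, the average of $e^{i\xi(s)/\lambda}$ over species $1$, or over species $2$, is therefore $-J_1(\beta s)+O(\gamma)+o(1)$, uniformly for $s\le1$. Here
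\[
-J_1(r)=\frac1{2\pi}\int_0^{2\pi}e^{i(\tau+r\sin\tau)}d\tau=-\frac r2+O(r^3).
\]
The momentum gained by species $1$ is thus
\[
\gamma\lambda^{1+\alpha}m^2\Big(\int_0^tJ_1(\beta s)^2\,ds+O(\gamma)+o(1)\Big),
\]
where the constant in $O(\gamma)$ is absolute. Fix $\gamma$ so small that, for some $c_n>0$, this is at least $c_n\lambda^{1+\alpha}$ for $1/n\le t\le1$ and all small $\lambda$.

\medskip
\noindent\emph{Newton's dynamics.}
Take $\lambda=N^{-1/2}/\log N$, and let $\nu_i$ be the fraction of the $N$ particles that belong to species $i$. The constant forces give species $1$ the momentum $\gamma t\,\nu_1(\nu_2-\nu_3)$, which has mean zero by symmetry. If particles $k$ and $l$ belong to species $1$ and $2$, then
\[
\frac{\xi_k(s)-\xi_l(s)}\lambda=\Lambda s^2+\omega(s),\qquad \Lambda=\frac{\gamma(\nu_1+\nu_2-2\nu_3)}{2\lambda},\qquad |\dot\omega|\le1 .
\]
The Fresnel bound $|\int_0^se^{i\Lambda r^2}dr|\le C|\Lambda|^{-1/2}$ and one integration by parts give
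\[
\Big|\int_0^t\cos(\Lambda s^2+\omega(s))\,ds\Big|\le\min(1,C|\Lambda|^{-1/2}).
\]
By the central limit theorem, $\sqrt N(\nu_1+\nu_2-2\nu_3)$ converges in law to a Gaussian of variance $6m>0$. Hence $|\Lambda|\to\infty$ in probability. The mean momentum gained by species $1$ is therefore $o(\lambda^{1+\alpha})$, uniformly for $t\le1$.

\smallskip
For large $N$ and $1/n\le t\le1$, the two computations give
\[
|e_N(F_n)|\ge\tfrac12c_n\lambda^{1+\alpha}\ge\tfrac12c_n\,\tau_N\log N .
\]
Choose $N_n$ so large that (5.1) holds, and set $\lambda_n=N_n^{-1/2}/\log N_n$. The choices for different $n$ do not affect each other. This proves Theorem \ref{sharp}. \qed

\end{document}
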